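\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{cond}[thm]{Condition}

\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\bE}{\mathbf E}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\dto}{\overset{d}{\to}}
\newcommand{\pto}{\overset{\P}{\to}}
\newcommand{\op}{o_{\scriptscriptstyle\P}}
\newcommand{\Op}{O_{\scriptscriptstyle\P}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}
\newcommand{\Ed}{\mathcal E}
\newcommand{\bX}{\mathbf X}
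\newcommand{\bc}{\mathbf c}
\newcommand{\one}{\mathbf 1}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Critical limits with arbitrary edge probabilities]{Critical scaling limits of random intersection graphs and of random graphs with arbitrary edge probabilities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the critical window of random graphs with independent edges and arbitrary edge probabilities. The bipartite case is the general random intersection graph. Under two spectral conditions, the critical behaviour depends only on the normalised Perron eigenvector $\psi$ of the matrix of edge intensities: the window has width $\|\psi\|_3^2$, and the component masses converge in $\ell^2$ to an Aldous--Limic multiplicative coalescent. If $\|\psi\|_\infty\ll\|\psi\|_3$, masses and typical distances have the same limit as in the Erd\H{o}s--R\'enyi graph. We assume no limiting kernel, no bound on the rank and no transitivity. When the spectral gap is bounded below, our condition is necessary and sufficient. The component sizes on $n$ vertices then converge in $\ell^2$ on the scale $\|\psi\|_1/\|\psi\|_3\le n^{2/3}$ exactly when this scale is much larger than $n^{1/2}$. This establishes a universality class of the kind proposed by Federico.
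\end{abstract}

\maketitle

\section{Introduction}

\subsection{The model}

A Random Intersection Graph (RIG) models a network whose links come from shared membership of communities. In the binomial model $G(n,m,p)$ of \cite{KSS}, all memberships have the same probability $p$. We let each membership have its own probability.

\begin{defi}[General random intersection graph]
Let $\cU$ be a set of $n$ individuals and $\cW$ a set of $m$ communities. Form a bipartite graph by joining $u\in\cU$ to $w\in\cW$ with probability $p_{uw}$, independently over pairs. The RIG is the graph on $\cU$ in which two individuals are adjacent if they have a common neighbour in $\cW$.
\end{defi}

The components of the RIG are the traces on $\cU$ of the bipartite components, and its distances are half the bipartite distances. Our arguments do not use bipartiteness, so we work in the following setting.

\begin{defi}[Graph process of a matrix]
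Let $V$ be a finite set, and let $M=(M_{uv})_{u,v\in V}$ be symmetric, non-negative and irreducible, with largest eigenvalue $1$. Between distinct vertices $u,v$, edges arrive at the times of independent Poisson processes of rates $M_{uv}$. We write $G_t$ for the multigraph of the edges that have arrived by time $t$.
\end{defi}

Up to multiple edges, every random graph with independent edges, probabilities $p_{uv}<1$ and connected support is of this form: take $tM_{uv}=-\log(1-p_{uv})$. The diagonal of $M$ does not affect the graph. We allow it to be non-zero so that matrices of low rank are included.

Let $1=\mu_1>\mu_2\ge\dots\ge\mu_{|V|}\ge-1$ be the eigenvalues of $M$, with orthonormal eigenvectors $\phi_k$, and let $\psi=\phi_1>0$. Define
\begin{equation}\label{eq:param}
\delta=\|\psi\|_3,\quad \gamma=1-\mu_2,\quad K=\sum_{k\ge2}\frac{\mu_k}{1-\mu_k}\phi_k\phi_k^\top,\quad
\nabla=\sum_u\psi_u^2\Big(M_{uu}+\sum_vK_{uv}^2\Big).
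\end{equation}
We write $f(B)=\sum_{u\in B}f_u$, and call $\delta\psi(B)$ the \emph{mass} of $B\subset V$.

\subsection{The phase transition and the critical window}

We first recall the limit objects. Let $\ell^2_\searrow$ be the set of non-negative, non-increasing sequences in $\ell^2$. The multiplicative coalescent is the Feller process on $\ell^2_\searrow$ in which masses $x,x'$ merge at rate $xx'$ \cite{Ald}. Let $c_1\ge c_2\ge\dots\ge0$ satisfy
\begin{equation}\label{eq:nondeg}
\kappa:=1-\sum_ic_i^3\ge0,\qquad\text{and either }\kappa>0\text{ or }\sum_ic_i^2=\infty .
\end{equation}
Aldous and Limic \cite{AL} constructed a multiplicative coalescent $(\bX^{\bc}(\lambda))_{\lambda\in\mathbb R}$ in which $\bX^\bc(\lambda)$ has the law of the ordered excursion lengths, above past minima, of
\[
s\mapsto\sqrt\kappa\,W(s)+\lambda s-\kappa s^2/2+\sum_ic_i\big(\one_{\{E_i\le c_is\}}-c_is\big).
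\]
Here $W$ is a Brownian motion and the $E_i$ are standard exponential variables, all independent. The case $\bc=0$ is Aldous' limit for the Erd\H{o}s--R\'enyi random graph (ERRG). We use the following result, whose form with several times follows from the Feller property.

\begin{thm}[{Entrance conditions \cite[Proposition 7]{AL}}]\label{thm:AL}
Assume \eqref{eq:nondeg}. Consider finitely supported $x\in\ell^2_\searrow$, with $\sigma_r=\sum_ix_i^r$, along a sequence for which
\begin{equation}\label{eq:AL}
\sigma_2\to0,\qquad\sigma_3/\sigma_2^3\to1,\qquad x_i/\sigma_2\to c_i\quad\text{for all }i.
\end{equation}
The multiplicative coalescent started from $x$ and observed at times $1/\sigma_2+\lambda+o(1)$ converges to $(\bX^\bc(\lambda))_{\lambda\in\mathbb R}$ in finite-dimensional distributions.
\end{thm}

Behrisch \cite{Beh} located the phase transition of $G(n,m,p)$ at $p=(nm)^{-1/2}$, and Federico described the critical window.

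\begin{thm}[Critical binomial RIG \cite{Fed}]\label{thm:fed}
Let $m=n^\alpha$ with $0<\alpha\ne1$, and let $p=(nm)^{-1/2}(1+\lambda(n\wedge m)^{-1/3})$. The ordered component sizes of $G(n,m,p)$, divided by $n^{1/2}(n\wedge m)^{1/6}$, converge in distribution in $\ell^2_\searrow$ to $\bX^0(2\lambda)$. If $\alpha<1$, the numbers of edges, divided by $nm^{-1/3}/2$, converge jointly with them to the same sequence.
\end{thm}

On this basis Federico suggested that there is a wide class of inhomogeneous random graphs whose critical components have size $n^\rho$ with $\rho\in(1/2,2/3]$. We identify such a class and compute the scale. We consider a sequence of matrices $M$ that satisfies the following.

\begin{cond}[Spectral conditions]\label{cond}\
\begin{enumerate}[label=(H\arabic*)]
\item $\delta\to0$, and the $i$th largest entry of $\psi/\delta$ tends to $c_i$, where $\bc$ satisfies \eqref{eq:nondeg}.
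\item $\delta^2=o(\gamma)$.
\item $\nabla=o(\delta^2)$.
\end{enumerate}
\end{cond}

The limits $c_i$ always exist along a subsequence, and $\bc=0$ means that $\|\psi\|_\infty=o(\|\psi\|_3)$. We call a sequence of vectors $f\ge0$ \emph{admissible} if
\[
\ip f\psi=1\qquad\text{and}\qquad\|f\|_*^2:=\sum_{k\ge2}\frac{\ip f{\phi_k}^2}{1-\mu_k}=o(\delta^{-2}).
\]
In particular $\psi$ is admissible. Our main result is the following.

\begin{thm}[Scaling limit for arbitrary edge probabilities]\label{thm:main}
Assume Condition \ref{cond}. Let $\cC_i(\lambda)$, $i\ge1$, be the components of $G_{1+\lambda\delta^2}$ in decreasing order of mass, and let $f$ be admissible.
\begin{enumerate}[label=(\roman*)]
\item Jointly for finitely many $\lambda\in\mathbb R$, in the $\ell^2_\searrow$-topology,
\begin{equation}\label{eq:main}
\big(\delta\psi(\cC_i(\lambda))\big)_{i\ge1}\dto\bX^\bc(\lambda).
\end{equation}
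\item For every $\lambda$, $\sum_i\big(\delta f(\cC_i(\lambda))-\delta\psi(\cC_i(\lambda))\big)^2\pto0$.
\item Let $\bc=0$, and fix $\lambda,J,k$. From each of $\cC_1(\lambda),\dots,\cC_J(\lambda)$, sample $k$ independent vertices with probabilities proportional to $f$. The $J$ masses and the graph distances within each sample, multiplied by $\delta^2$, converge jointly in distribution to the corresponding quantities for the continuum ERRG with parameter $\lambda$ of \cite{ABG}.
\end{enumerate}
\end{thm}

Part (iii) is convergence in the Gromov-weak sense of \cite{GPW}. When the gap is bounded below, the hypothesis becomes explicit and cannot be weakened. Put
\[
D_u=M_{uu}+\sum_vM_{uv}^2,\qquad\beta=\sum_u\psi_u^2D_u .
\]

\begin{thm}[Necessary and sufficient conditions]\label{thm:iff}
Assume \textup{(H1)} and $\liminf\gamma>0$.
\begin{enumerate}[label=(\roman*)]
\item The convergence \eqref{eq:main} holds for every $\lambda$ if and only if $\beta=o(\delta^2)$. In that case Condition \ref{cond} holds.
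\item Suppose that $\beta=o(\delta^2)$. Let $\cU\subset V$ with $n=|\cU|\to\infty$, and put $S=\psi(\cU)/\delta$. Then $S\le n^{2/3}$. The numbers $|\cC_i(\lambda)\cap\cU|/S$, in decreasing order, converge in distribution in $\ell^2_\searrow$ to $\bX^\bc(\lambda)$ if and only if $S/n^{1/2}\to\infty$.
\end{enumerate}
\end{thm}

Taking for $\cU$ the set of individuals gives the component sizes of a general RIG. Part (ii) accounts for both ends of the interval $(1/2,2/3]$. Finally, we recover all of Theorem \ref{thm:fed}, with one normalisation and no relation between $n$ and $m$.

\begin{thm}[Vertices and edges of the binomial RIG]\label{thm:rig}
Let $n,m\to\infty$, and put
\[
\varepsilon=(n^{-1/2}+m^{-1/2})^{2/3},\qquad S=\sqrt{n/\varepsilon},\qquad\theta=\sqrt{n/m}.
\]
Let $p=(nm)^{-1/2}(1+\lambda\varepsilon+o(\varepsilon))$, and let $\cC_i$ be the $i$th largest component of $G(n,m,p)$, with edge set $\Ed(\cC_i)$. Then, in $\ell^2_\searrow\times\ell^2$,
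\[
\Big(\frac{|\cC_i|}S,\frac{|\Ed(\cC_i)|}{(1+\theta/2)S}\Big)_{i\ge1}\dto\big(\bX^0(2\lambda),\bX^0(2\lambda)\big).
\]
\end{thm}

\subsection*{Notation}
Limits are taken along the sequence of matrices, whose index we suppress. In all statements and proofs $\lambda$ may vary along the sequence, provided that it converges; we use the same letter for its limit. Powers, functions and inequalities of vectors are taken entrywise. We write $\|\cdot\|$ for the Euclidean norm, $g^\perp=g-\ip g\psi\psi$, and $N(B,B')=\sum_{u\in B,v\in B'}N_{uv}$ for a matrix $N$. Sums over $B\ne B'$ run over ordered pairs. Constants denoted by $C$ or hidden in $O(\cdot)$ never depend on the parameters $L$ and $\ell$ introduced below. We write w.h.p.\ for ``with probability tending to one'', and BK for the inequality of \cite{BK}.

\subsection{Comparison with other models}

Wang \cite{Wan} proved Gromov--Hausdorff--Prokhorov convergence for $G(n,m,p)$ in the regimes $m\gg n$, $m\ll n$ and $m$ proportional to $n$, and counted triangles. Clancy \cite{Cla} obtained Aldous--Limic limits for matrices of rank two, including RIGs with product weights. The vertex counts in Theorem \ref{thm:rig} are essentially contained in these two papers. For rank one see \cite{Ald,AL,BHL}.

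Beyond rank two, Erd\H{o}s--R\'enyi limits are known for block models with positive entries \cite{BBSW} and for weighted graphs converging suitably to an $L^3$ graphon \cite{BBBSW}. Hu and Sun \cite{HS} obtained point process limits of sizes and surpluses for irreducible finite-type kernels and regular compact-type kernels. These results concern sequences with a limiting kernel. To our knowledge, for independent edges the limits with $\bc\neq0$ had been obtained only in rank one and two. For general host graphs, \cite{CMW} places the threshold at the inverse of the spectral radius. The metric results of \cite{Wan,BBSW,BBBSW} hold in a stronger topology than Theorem \ref{thm:main}(iii), for the models that they treat.

Three examples show the scope of our conditions.
\begin{itemize}[leftmargin=1.5em]
\item By H\"older's inequality $\beta\le\delta^2\|D\|_3$. Hence, if $\liminf\gamma>0$, then (H3) holds whenever $\sum_{u,v}M_{uv}^2=O(1)$ and $\max_uD_u\to0$. This allows any rank and any $\bc$. It includes irreducible block models with vanishing entries, a case raised in \cite{Fed}.
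\item Let each individual be eligible for $d$ communities and each community for $d'$ individuals, according to any biregular graph with $\liminf\gamma>0$. Then $\beta=(1/d+1/d')/2$, and \eqref{eq:main} holds for all $\lambda$ exactly when $d\wedge d'\gg(n\wedge m)^{1/3}$. For percolation on a $d$-regular expander with $n$ vertices, the condition is $d\gg n^{1/3}$.
\item For two weakly coupled complete graphs on $n$ vertices each, (H2) and (H3) both reduce to $\gamma\gg n^{-1/3}$. This is sharp: at $\gamma\asymp n^{-1/3}$ the limit is the interacting coalescent of \cite{KL}.
\end{itemize}
When (H3) fails, the same limit may still occur in a window that is not centred at $t=1$, as it does on the hypercube and on high-dimensional tori \cite{BBN,BN}. We do not treat such shifted windows.

\subsection{Outline of the proof}

We stop the process slightly below the window and compare the later merging of components with a multiplicative coalescent. This strategy is taken from \cite{BBSW,BBBSW}, and the comparison of merging rates with products of masses follows the idea of \cite{BBN}. We need this comparison only in a weighted $L^1$ norm, because we examine only the edges on paths between randomly marked vertices. The marks are the ghost field of percolation theory \cite{AB}, and our moment bounds are tree-graph bounds in the sense of \cite{AN}.

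In Section \ref{sec:coupling} we build the coupling and prove Theorem \ref{thm:main}, subject to three estimates that are proved in Section \ref{sec:est}. Sections \ref{sec:nec} and \ref{sec:edges} contain the proofs of Theorems \ref{thm:iff} and \ref{thm:rig}. Condition \ref{cond} is assumed throughout Sections \ref{sec:coupling} and \ref{sec:est}.

\section{The marked graph and related objects}\label{sec:coupling}

\subsection{Marks and the branching process}

\begin{defi}[Marks]
Given $h>0$ and an admissible $f$, we place on each vertex $u$ a Poisson number of \emph{marks} with mean $h\delta f_u$, independently of everything else.
\end{defi}

Let $t=1+\lambda\delta^2$. Consider the branching process in which a particle of type $v$ has independent Poisson$(tM_{vw})$ numbers of children of the types $w\in V$. Let $T_u$ be the vector that counts the particles of each type, when the process starts from one particle of type $u$. The usual exploration shows that the indicator of the component of $u$, in $G_t$ or in an induced subgraph, is stochastically dominated by $T_u$. So $u$ is connected to a mark with probability at most
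\[
q_u=1-\E\exp(-h\delta\ip f{T_u}).
\]
By the branching property,
\begin{equation}\label{eq:fixed}
-\log(1-q)=h\delta f+tMq .
\end{equation}

\begin{prop}[Probability of reaching a mark]\label{prop:q}
For fixed $\lambda,h$ and admissible $f$,
\[
\ip q\psi=O(1/\delta),\qquad\|q^\perp\|=O(\gamma^{-1/2}),
\]
so that $\|q\|=O(1/\delta)$. Moreover, $h^{-1}\limsup\delta\ip q\psi\to0$ as $h\to\infty$.
\end{prop}

\subsection{Blocks and the coupling}

For $L\ge1$ with $L\delta^2\le1/2$, put
\[
\eta=L\delta^2,\qquad A=(1-\eta)M,\qquad\Gamma=(I-A)^{-1}=\sum_{j\ge0}A^j.
\]
Then $\Gamma\psi=\psi/\eta$, and $\Gamma$ has norm $1/\eta$. We call the components of $G_{1-\eta}$ \emph{blocks}, and denote them by $B,B'$. By the first moment method, given pairs $(u_i,v_i)$ are joined in $G_{1-\eta}$ by edge-disjoint paths with probability at most $\prod_i\Gamma_{u_iv_i}$. We refer to this as \emph{path counting}. For non-negative vectors $g,g'$ and a non-negative matrix $N$, it gives
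\begin{equation}\label{eq:count}
\E\sum_Bg(B)^2\le\ip g{\Gamma g},\qquad\E\sum_{B\ne B'}N(B,B')g(B)g'(B')\le\ip{\Gamma g}{N\Gamma g'}.
\end{equation}
We measure how far the merging rates are from being multiplicative by
\[
\Delta=\E\sum_{B\ne B'}\psi(B)\psi(B')\big|M(B,B')-\psi(B)\psi(B')\big|.
\]

\begin{prop}[Masses and merging rates of blocks]\label{prop:blocks}
There is a sequence $L\to\infty$ with $L^2\delta^2=o(\gamma)$ such that:
\begin{enumerate}[label=(\alph*)]
\item the ordered block masses satisfy \eqref{eq:AL} in probability, and $1/\sigma_2=L+\op(1)$;
\item $\Delta=O(L^{-2}\eta^{-2})$.
\end{enumerate}
\end{prop}

\begin{lem}[Other weights on blocks]\label{lem:weights}
For fixed $L$ and admissible $f$,
\[
\limsup\ \eta\,\E\sum_B(f(B)-\psi(B))^2\le4/L .
\]
\end{lem}

Let $L>|\lambda|$, and write $\eta'=t-(1-\eta)=(L+\lambda)\delta^2\in(0,2\eta]$.

\begin{defi}[Coupled block graphs]
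Given $G_{1-\eta}$, we define two multigraphs on the set of blocks, with edges labelled by arrival times in $(1-\eta,t]$. In $\cH$, edges between distinct blocks $B,B'$ arrive at rate $M(B,B')$; this is $G_t$ with its blocks contracted. In $\cH^\times$ they arrive at rate $\psi(B)\psi(B')$. We couple the two so that they \emph{share} a Poisson process of edges with the smaller of the two rates. The \emph{skeleton} of either graph is the set of its edges that lie on a self-avoiding path between two marked blocks.
\end{defi}

\begin{lem}[The skeletons agree]\label{lem:skeleton}
Take $L$ from Proposition \ref{prop:blocks} and $f=\psi$, and fix $\lambda,h$. Then w.h.p.\ both skeletons consist of shared edges, and hence they coincide.
\end{lem}

\begin{proof}
Put
\begin{equation}\label{eq:g}
g=h\delta f+\eta'Mq .
\end{equation}
Condition on two given sets $B,B'$ being blocks. This event involves only the edges of $G_{1-\eta}$ that meet $B\cup B'$. Let $F_B$ be the event that $B$ contains a mark, or is adjacent in $G_t$ to a vertex that is connected to a mark in $G_t-(B\cup B')$. Its conditional probability is at most $g(B)$. If $B$ and $B'$ are joined to marked blocks by disjoint paths in $\cH$, then $F_B$ and $F_{B'}$ occur disjointly. By BK this has conditional probability at most $g(B)g(B')$. The Mecke formula for Poisson processes therefore bounds the expected number of unshared edges in the skeleton of $\cH$ by
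\begin{equation}\label{eq:bad}
\eta'\,\E\sum_{B\ne B'}\big(M(B,B')-\psi(B)\psi(B')\big)^+g(B)g(B').
\end{equation}
We have $g\le g_0+g_1$, where $g_0=(h\delta+\eta'\ip q\psi)\psi$ and $g_1=\eta'|Mq^\perp|$. By Proposition \ref{prop:q}, $g_0=O(\eta/\delta)\psi$ and $\|g_1\|=O(\eta\gamma^{-1/2})$. The term of \eqref{eq:bad} with two factors $g_0$ is $O(\eta^3\delta^{-2}\Delta)=O(1/L)$. By \eqref{eq:count} with $N=M$, the other terms are at most
\[
2\eta'\eta^{-2}\|g_1\|\,\|g_0+g_1\|=O(L\delta\gamma^{-1/2}).
\]
Both bounds tend to zero.

The graph $\cH^\times$ is obtained by adding Poisson$(\eta'\psi_u\psi_v)$ edges to $G_{1-\eta}$ between each pair $u,v$, and then contracting the blocks. Before contraction, this is the graph at time $t$ of the matrix $M^\times=(A+\eta'\psi\psi^\top)/t$. This matrix has Perron vector $\psi$, and its other eigenvalues are $(1-\eta)\mu_k/t$. Hence $\gamma^\times\ge\gamma\wedge1$ and $\nabla^\times\le\nabla+\delta^4$, so Proposition \ref{prop:q} applies to its vector $q^\times$. We repeat the argument with the negative part in \eqref{eq:bad} and with $g=(h\delta+\eta'\ip{q^\times}\psi)\psi$, and obtain the bound $O(1/L)$.
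\end{proof}

\subsection{Proof of the main theorem, subject to the estimates on marks and blocks}

\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
Let $x(\lambda)$ and $x^\times(\lambda)$ be the ordered component masses of $\cH$ and $\cH^\times$, with $L$ from Proposition \ref{prop:blocks}. The process $x^\times$ is a multiplicative coalescent, started from the block masses at $\lambda=-L$. By Proposition \ref{prop:blocks}(a) and Theorem \ref{thm:AL}, it converges to $\bX^\bc$ in finite-dimensional distributions. It remains to show that $\|x(\lambda)-x^\times(\lambda)\|\pto0$ for each $\lambda$.

Use marks with $f=\psi$. The expected mass of the marked components is
\[
\E\sum_ix_i(1-e^{-hx_i})\le\delta\ip q\psi .
\]
Since $1-e^{-y}\ge(y\wedge1)/2$, we get
\[
\E\sum_ix_i\one_{\{x_i>1/h\}}\le2\delta\ip q\psi,\qquad\E\sum_ix_i^2\one_{\{x_i\le1/h\}}\le2\delta\ip q\psi/h.
\]
By Proposition \ref{prop:q}, $x(\lambda)$ is tight in $\ell^2_\searrow$.

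Given the graph, the number $N_i$ of marks in the $i$th component is Poisson$(hx_i)$. Let $\epsilon>0$ and $h\ge2/\epsilon$. We use Chebyshev's inequality when $x_i>\epsilon/3$, and the bound $\P(N_i>\epsilon h)\le(ex_i/\epsilon)^{\epsilon h}$ otherwise. This gives, with an absolute constant $C$,
\begin{equation}\label{eq:poisson}
\P\Big(\sup_i|N_i/h-x_i|>\epsilon\ \Big|\ x\Big)\le C\|x\|^2/(h\epsilon^3).
\end{equation}
The same bound holds for $\cH^\times$. By Lemma \ref{lem:skeleton}, w.h.p.\ the two graphs induce the same partition of the marks. Decreasing rearrangement does not increase uniform distances, and $h$ is arbitrary, so $\|x(\lambda)-x^\times(\lambda)\|_\infty\pto0$. Both sequences are tight in $\ell^2_\searrow$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
Fix $L>|\lambda|+1$. Use marks with $h=2$ and the admissible vector $\bar f=(f+\psi)/2$, and define $g$ by \eqref{eq:g} with $\bar f$ in place of $f$. Since $1-(1-\eta)\mu_k\ge(1-\mu_k)/2$, every admissible $f$ satisfies
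\begin{equation}\label{eq:fGf}
\ip f{\Gamma f}\le1/\eta+2\|f\|_*^2=(1+o(1))/\eta .
\end{equation}
Together with $\|q\|=O(1/\delta)$, this gives $\ip g{\Gamma g}=O(\eta/\delta^2)$.

For a component $\cC$ of $G_t$, let $z_\cC=\delta\sum_{B\subset\cC}|f(B)-\psi(B)|$. The component is marked with probability at least $1-e^{-z_\cC}$. On the other hand, given that $B$ is a block, its component is marked with probability at most $g(B)$. By Cauchy--Schwarz, \eqref{eq:count} and Lemma \ref{lem:weights},
\begin{equation}\label{eq:tv}
\limsup\E\sum_\cC z_\cC(1-e^{-z_\cC})\le\limsup\delta\,\E\sum_B|f(B)-\psi(B)|g(B)\le CL^{-1/2}.
\end{equation}
As $\delta|f(\cC)-\psi(\cC)|\le z_\cC$ and $L$ is arbitrary, the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(iii)]
Let $Z$ be the vector of masses and rescaled distances $\delta^2d(\cdot,\cdot)$ in the statement. Fix $\ell>2|\lambda|+1$, and call an edge of $G_t$ \emph{late} if it arrived after time $1-\ell\delta^2$. Given $G_t$, its edges are late independently with probability $\vartheta=(\ell+\lambda)\delta^2/t$. Let $d_\ell(u,v)$ be the least number of late edges on a path from $u$ to $v$. Define $Z^\ell$ as $Z$, with $d_\ell/\vartheta$ in place of $d$. We prove two claims:
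\begin{enumerate}
\item for every $\epsilon>0$, $\limsup\P(\|Z-Z^\ell\|>\epsilon)\to0$ as $\ell\to\infty$;
\item for fixed $\ell$, $Z^\ell$ converges in law to a limit that does not depend on the sequences $M$ and $f$.
\end{enumerate}
These suffice. They apply to the matrix with all entries $1/|V|$, whose graph is within total variation distance $o(1)$ of the ERRG with $p=|V|^{-1}+\lambda|V|^{-4/3}$, once multiple edges are merged. For that graph $Z$ has the stated limit, by \cite{ABG} and \cite[Theorem 4.1]{ABGM}. Hence the limits in (2) tend to the stated limit as $\ell\to\infty$, and (1) gives the result for every $M$.

The entries of $\bX^0(\lambda)$ are a.s.\ positive and distinct. So for large $h$, with probability close to one, each of the $J$ components has at least $k$ marks. We may then take $k$ randomly chosen marks as its sample.

\emph{Proof of} (1). An \emph{$r$-segment} is a directed path of $r\ge1$ edges that is contained in a self-avoiding path between two marked vertices. By the Mecke formula and BK, the expected number of $r$-segments is at most
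\[
\ip q{(tM)^rq}\le t^r\|q\|^2\le C\delta^{-2}\qquad\text{for }r\le2\delta^{-2}.
\]
The case $r=1$ shows that the sampled distances are $\Op(\delta^{-2})$. Along a geodesic chosen without looking at arrival times, the number of late edges is binomial with parameters $d$ and $\vartheta$. Hence $\delta^2d_\ell/\vartheta\le\delta^2d+\Op(\ell^{-1/2})$ for each sampled pair.

For the reverse inequality let $r=\lceil\ell^{-1/3}\delta^{-2}\rceil$, and write $n(\pi)$ for the number of late edges of a path $\pi$. Let $\pi$ be any self-avoiding path between marked vertices. It has at least $|\pi|-r$ subpaths of length $r$, and each edge lies in at most $r$ of them. Therefore
\[
\delta^2|\pi|-\frac{\delta^2n(\pi)}\vartheta\le\delta^2r+\frac{\delta^2}{r\vartheta}\sum_{r\text{-segments }\varsigma}|n(\varsigma)-r\vartheta| .
\]
The right side does not depend on $\pi$. Its expectation is at most $\delta^2r+C(r\vartheta)^{-1/2}=O(\ell^{-1/3})$. This proves (1).

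\emph{Proof of} (2). Apply \eqref{eq:tv} with a large fixed $L\ge\ell$. It shows that samples from $f$ and from $\psi$ can be coupled so that, with probability close to one, corresponding vertices lie in the same block. Such vertices are at $d_\ell$-distance zero, so we may assume that $f=\psi$.

Now take $L$ from Proposition \ref{prop:blocks}. The labelled skeleton determines $d_\ell$ between marks. By Lemma \ref{lem:skeleton} and \eqref{eq:poisson}, we may therefore compute $Z^\ell$ in $\cH^\times$. Let $\cR(x)$ be the graph in which indices $i,j$ are adjacent independently with probability $1-e^{-(\ell+\lambda)x_ix_j}$. In $\cH^\times$, $d_\ell$ is the graph distance of $\cR(x^\times(-\ell))$. Since $x^\times(-\ell)\dto\bX^0(-\ell)$, it remains to check continuity in $x$.

Let $x'\to x$ in $\ell^2_\searrow$, where $\cR(x)$ a.s.\ has distinct positive component masses. Let $\cR_R$ be the subgraph induced by the first $R$ indices. By the Feller property, the sums of squared component masses of $\cR_R(x')$ and of $\cR(x')$ have the same limit in law, as $x'\to x$ and then $R\to\infty$. The first sum is at most the second, so their difference tends to zero in probability. This difference is the total weight $x'_ix'_j$ of the pairs that are connected in $\cR(x')$ but not in $\cR_R(x')$. So for large $R$, with probability close to one, the $J$ heaviest components of $\cR_R(x')$ contain the samples and nearly all the mass of the corresponding components of $\cR(x')$. The sampled distances are then at most $R$.

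For fixed $R$ and $R'>R$, consider paths of length at most $R$ between indices up to $R$ that visit an index above $R'$. Their expected number is $O(\sum_{i>R'}x_i'^2)$. Up to an arbitrarily small error, the masses and the sampled distances are thus determined by the finite graph $\cR_{R'}(x')$, whose law is continuous in $x'$. This proves (2).
\end{proof}

\section{The estimates on marks and blocks}\label{sec:est}

We begin with two observations. First, let $F=\sum_{k\ge2}F_k\phi_k\phi_k^\top$ with $|F_k|\le b|\mu_k|/(1-\mu_k)$. Then $\sum_vF_{uv}^2=\sum_kF_k^2\phi_k(u)^2\le b^2\sum_vK_{uv}^2$. By symmetry and Cauchy--Schwarz,
\begin{equation}\label{eq:spec}
\sum_{u,v}\psi_u\psi_vF_{uv}^2\le\sum_{u,v}\psi_u^2F_{uv}^2\le b^2\nabla,\qquad\sum_{u,v}\psi_u^2\psi_v^2|F_{uv}|\le b\,\delta^3\nabla^{1/2}.
\end{equation}
Second, for a vector $y\ge0$, let $\nu_y$ be the measure with an atom of weight $y_i^3$ at each $y_i$. Put $\xi=\psi/\delta$, so that $\xi\le1$ and $\sum_u\xi_u^3=1$. By (H1), $\nu_\xi$ converges weakly to the probability measure $\nu$ that consists of $\nu_\bc$ and an atom $\kappa$ at zero.

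\subsection{The probability of reaching a mark}

\begin{proof}[Proof of Proposition \ref{prop:q}]
Put $\alpha=\delta\ip q\psi$ and $\mathcal D=\ip q{(I-M)q}\ge\gamma\|q^\perp\|^2$. By Cauchy--Schwarz, $|\ip g{q^\perp}|\le\|g\|_*\mathcal D^{1/2}$ for every vector $g$. Take the inner product of \eqref{eq:fixed} with $q$, and use $-\log(1-q)\ge q+q^2/2$. This gives
\[
\mathcal D+\tfrac12\|q\|_3^3\le h\delta\ip fq+\lambda\delta^2\ip q{Mq}\le h\alpha+h\delta\|f\|_*\mathcal D^{1/2}+|\lambda|\alpha^2+|\lambda|\delta^2\mathcal D/\gamma .
\]
By admissibility and (H2), eventually
\begin{equation}\label{eq:energy}
\mathcal D+\|q\|_3^3\le U:=2h\alpha+2|\lambda|\alpha^2+1 .
\end{equation}

Fix $b>0$, and let $g_u=\psi_u(1\wedge b\xi_u)$ and $\Lambda=\delta^{-2}\ip g\psi$. Then
\[
\Lambda=\int(y^{-1}\wedge b)\,\nu_\xi(dy)\to\kappa b+\sum_ic_i^2(1\wedge bc_i).
\]
By \eqref{eq:nondeg}, this limit tends to infinity with $b$. Since $0\le g\le\psi$ and $g\le b\psi^2/\delta$, \eqref{eq:spec} gives, eventually,
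\[
\|g\|_*^2=\|g^\perp\|^2+\ip g{Kg}\le\delta^2\Lambda+b^2\delta\nabla^{1/2}\le2\delta^2\Lambda .
\]
H\"older's inequality gives $\ip gq\le b\delta\|q\|_3$. Also $\ip gq=\alpha\delta\Lambda+\ip g{q^\perp}$. Combining these bounds,
\[
\alpha\Lambda\le bU^{1/3}+(2\Lambda U)^{1/2}.
\]
Given $\epsilon>0$, we choose $b$ large and deduce that eventually $\alpha^2\le\epsilon U+C_\epsilon$, with $C_\epsilon$ independent of $h$. If $4\epsilon|\lambda|<1$, this implies $\alpha\le4\epsilon h+C_\epsilon'$. Both claims about $\ip q\psi$ follow. Now \eqref{eq:energy} gives $\gamma\|q^\perp\|^2=O(1)$.
\end{proof}

\subsection{Entrance conditions}

For the rest of this section we assume that
\begin{equation}\label{eq:range}
L\ge1,\qquad\eta\le1/2,\qquad4L^2\nabla\le\delta^2 .
\end{equation}
For bounded $L$ this holds eventually. Put $Q=A\Gamma=\Gamma-I$ and $r_u=Q_{uu}\psi_u+\sum_vQ_{uv}^2\psi_v$.

\begin{lem}[Diagram bounds]\label{lem:diag}
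We have $\ip\psi r\le4\eta/L^2$ and $\ip{\xi^2}{Q\xi^2}\le2/L$.
\end{lem}

\begin{proof}
Write $Q=\frac{1-\eta}\eta\psi\psi^\top+F$. The eigenvalues of $F$ are $F_k=a_k/(1-a_k)$ with $a_k=(1-\eta)\mu_k$, so \eqref{eq:spec} holds with $b=1$. Hence
\[
\ip{\psi^2}{Q\psi^2}\le\delta^6/\eta+\delta^3\nabla^{1/2},\qquad\sum_{u,v}\psi_u\psi_vQ_{uv}^2\le2\delta^6/\eta^2+2\nabla .
\]
Next, $Q=A+A^2\Gamma$ and $a_k^2/(1-a_k)\le2F_k^2$. Since $\sum_u\psi_u^4\le\delta^4$, we get $\sum_u\psi_u^2Q_{uu}\le\delta^4/\eta+2\nabla$. Both claims now follow from \eqref{eq:range}.
\end{proof}

We work at time $t=1-\eta$, and use marks with $f=\psi$ and $h=sL$, where $s>0$. Note that $\Gamma(L\delta\psi)=\xi$, so the expected number of self-avoiding paths from $w$ to a mark is at most $s\xi_w$. Let $\hat q_u\le q_u$ be the probability that $u$ is connected to a mark. Let $\tau_{uv}$ be the probability that $u$ and $v$ lie in the same block, and put $\chi(1-\eta)=\E\sum_B\psi(B)^2=\ip\psi{\tau\psi}$.

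\begin{lem}[Comparison with the branching process]\label{lem:cavity}
We have $L\delta\ip\psi{q-\hat q}\le4s/L$. The vector $e=\psi-\eta\tau\psi$ satisfies $0\le e\le\psi$ and $(I-A)e\le r$. Moreover,
\begin{equation}\label{eq:chi}
1-4L^{-2}\le\eta\chi(1-\eta)\le1 .
\end{equation}
\end{lem}

\begin{proof}
Fix $u$. Let $I_v$ indicate that $v$ is connected to a mark once $u$ has been deleted, with $I_u=0$, and let $Y=\sum_vA_{uv}I_v$. Then $1-\hat q_u=\exp(-h\delta\psi_u)\,\E\exp(-Y)$.

Counting paths through $u$ gives $0\le\hat q_v-\E I_v\le s\Gamma_{vu}\xi_u$. Suppose that $I_v=I_{v'}=1$, but that the two connections do not occur disjointly. Then some vertex $w$ is joined to $v$, to $v'$ and to a mark by edge-disjoint paths. By BK and path counting, $\Cov(I_v,I_{v'})\le s\sum_w\Gamma_{vw}\Gamma_{v'w}\xi_w$. Therefore
\[
0\le(A\hat q)_u-\E Y\le sQ_{uu}\xi_u,\qquad\Var Y\le s\sum_wQ_{uw}^2\xi_w .
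\]
Since $Y\ge0$, we have $\E\exp(-Y)\le\exp(-\E Y)+\Var(Y)/2$. Hence
\[
\hat q\ge1-\exp(-h\delta\psi-A\hat q)-sr/\delta .
\]
Subtracting this from the equation for $q$ in \eqref{eq:fixed}, we obtain
\begin{equation}\label{eq:cavity}
(I-A)(q-\hat q)\le sr/\delta .
\end{equation}
The inner product with $\psi$ and Lemma \ref{lem:diag} give the first claim. As $s\downarrow0$ with the matrix fixed, $\delta q/s\to\psi$ and $\delta\hat q/s\to\eta\tau\psi$. The claims about $e$ follow. They give $0\le\ip\psi e\le4L^{-2}$, which is \eqref{eq:chi}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:weights}]
By Lemmas \ref{lem:diag} and \ref{lem:cavity}, $\ip e{(I-A)e}\le\ip\psi r\le4\eta/L^2$. Cauchy--Schwarz and \eqref{eq:fGf} give
\[
\ip fe\le\ip f{\Gamma f}^{1/2}\ip e{(I-A)e}^{1/2}\le(2+o(1))/L.
\]
Since $\tau\le\Gamma$ entrywise and $\eta\ip f{\tau\psi}=1-\ip fe$,
\[
\eta\,\E\sum_B(f(B)-\psi(B))^2\le\eta\ip f{\Gamma f}-2(1-\ip fe)+1\le4/L+o(1).\qedhere
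\]
\end{proof}

Put $y_B=L\delta\psi(B)$ and $\omega(y)=e^{-y}-1+y$. The block masses are encoded by
\begin{equation}\label{eq:Theta}
\Theta(s)=Ls-\sum_By_B(1-e^{-sy_B})=s\Big(L-\sum_By_B^2\Big)+\int\frac{\omega(sz)}{z^2}\,\nu_y(dz).
\end{equation}

\begin{lem}[Concentration of the block masses]\label{lem:laplace}
For all $s>0$,
\[
\big|\E\Theta(s)-\ip\xi{\omega(s\xi)}\big|\le\frac{4s+s^3}L,\qquad\Var\Theta(s)\le\frac{4s^2}L,\qquad\E\sum_By_B^4\le9 .
\]
\end{lem}

\begin{proof}
Let $P=h\delta\psi+Aq$, so that $q=P-\omega(P)$. Then $q=s\xi-\Gamma\omega(P)$ and $P=s\xi-Q\omega(P)$. In particular $0\le P\le s\xi$ and $s\xi-P\le s^2Q\xi^2/2$. As $0\le\omega'(y)\le y$,
\[
0\le\ip\xi{\omega(s\xi)-\omega(P)}\le s^3\ip{\xi^2}{Q\xi^2}/2\le s^3/L .
\]
Also $\E\Theta(s)=Ls-L\delta\ip\psi{\hat q}=\ip\xi{\omega(P)}+L\delta\ip\psi{q-\hat q}$. Lemma \ref{lem:cavity} gives the first bound.

For the variance take two independent sets of marks, red and blue. Let $F_u$ be the event that $u$ is connected to a red mark, and $F'_v$ the event that $v$ is connected to a blue mark. Then
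\[
\Var\Theta(s)=(L\delta)^2\sum_{u,v}\psi_u\psi_v\big(\P(F_u\cap F'_v)-\P(F_u)\P(F'_v)\big).
\]
By BK, the bracket is at most the probability that both events occur, but not disjointly. In that case choose the two paths inside a spanning forest. Their intersection is a path with distinct endpoints $w,w'$, where $w$ is the one closer to $u$. Four further edge-disjoint paths join $u$ to $w$, the red mark to $w'$, and $v$ and the blue mark to $w$ and $w'$ in one of two orders. Path counting gives $\Var\Theta(s)\le2s^2\ip{\xi^2}{Q\xi^2}\le4s^2/L$.

Finally, four vertices of one block are joined by five edge-disjoint paths forming one of the three binary trees on four leaves. Hence $\E\sum_By_B^4\le3\ip{\xi^2}{\Gamma\xi^2}\le3(1+2/L)\le9$.
\end{proof}

\subsection{Multiplicative rate condition}

\begin{lem}[Merging rates]\label{lem:rates}
For fixed $L_0\ge2$, there is eventually an $L\in[L_0,2L_0]$ for which $\Delta\le82L^{-2}\eta^{-2}$.
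\end{lem}

\begin{proof}
Given $u,v$, let $B$ be the block of $u$. Let $B'$ be the block of $v$ if $v\notin B$, and the empty set otherwise. Exploring first $B$ and then $B'$, we couple them with independent copies $T,T'$ of $T_u,T_v$, so that $\one_B\le T$ and $\one_{B'}\le T'$. Write $\bE=\sum_{u,v}\psi_u\psi_v\E_{u,v}$, where $\E_{u,v}$ is the expectation under this coupling. Put
\[
Y=M(B,B'),\quad Y_0=\psi(B)\psi(B'),\quad Z=\ip T{MT'},\quad Z_0=\ip\psi T\ip\psi{T'}.
\]
Then $Y\le Z$ and $Y_0\le Z_0$, while $\bE Z=\bE Z_0=\eta^{-2}$. Therefore
\begin{equation}\label{eq:three}
\Delta=\bE|Y-Y_0|\le(\eta^{-2}-\bE Y_0)+(\eta^{-2}-\bE Y)+2\bE(Z_0-Z)^+ .
\end{equation}
For the first term, \eqref{eq:chi} and Lemma \ref{lem:laplace} give
\[
\bE Y_0\ge\chi(1-\eta)^2-\E\sum_B\psi(B)^4\ge(1-17L^{-2})\eta^{-2}.
\]
For the second, two blocks merge at rate $M(B,B')$, so $\bE Y=\chi'(1-\eta)$. With $\eta_0=L_0\delta^2$, \eqref{eq:chi} gives
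\[
\int_{\eta_0}^{2\eta_0}\big(\eta^{-2}-\chi'(1-\eta)\big)\,d\eta\le4L_0^{-2}/\eta_0 .
\]
We can thus choose $L\in[L_0,2L_0]$ so that the second term is at most $64L^{-2}\eta^{-2}$.

It remains to show that the third term is $o(\eta^{-2})$. Sorting pairs of particles by their last common ancestor gives
\[
\E[T_u(v)T_u(v')]=\sum_w\Gamma_{uw}\Gamma_{wv}\Gamma_{wv'}.
\]
The matrix $F=\Gamma(M-\psi\psi^\top)\Gamma$ satisfies \eqref{eq:spec} with $b=4/\gamma$. Hence
\[
\bE(Z-Z_0)^2=\eta^{-2}\sum_{w,w'}\psi_w\psi_{w'}F_{ww'}^2\le16\nabla\gamma^{-2}\eta^{-2}.
\]
Fix $h>0$, and let $\Omega$ be the event that both $h\delta\ip\psi T$ and $h\delta\ip\psi{T'}$ exceed $1$. By Markov's inequality $\bE\one_\Omega\le(h\delta/\eta)^2$. By Cauchy--Schwarz, (H2) and (H3),
\[
\bE\big[|Z-Z_0|\one_\Omega\big]\le4h\delta\nabla^{1/2}\gamma^{-1}\eta^{-2}=o(\eta^{-2}).
\]
On the complement we use $y\le2(1-e^{-y})$ for $0\le y\le1$, which gives
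\[
\bE\big[Z_0\one_{\Omega^c}\big]\le\frac2\eta\cdot\frac{2\ip q\psi}{h\delta}=\frac{4L}{\eta^2}\cdot\frac{\delta\ip q\psi}h .
\]
Here $q$ is at most its value at $\lambda=0$. Letting $h\to\infty$ in Proposition \ref{prop:q} completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:blocks}]
In Lemma \ref{lem:rates}, let $L_0\to\infty$ so slowly that its conclusion and \eqref{eq:range} hold, and that $L^2\delta^2=o(\gamma)$. This gives (b).

By Lemma \ref{lem:laplace}, for each $s>0$,
\[
\Theta(s)\pto\int\frac{\omega(sz)}{z^2}\,\nu(dz),
\]
where the integrand is $s^2/2$ at $z=0$. The function $\Theta$ is convex, $\Theta'$ is concave, and the limit is smooth. So the first two derivatives also converge in probability, and
\[
\int e^{-sz}\nu_y(dz)=\Theta''(s)\pto\int e^{-sz}\nu(dz)\qquad(s>0).
\]
This extends to $s=0$, because $\E\int z\,\nu_y(dz)\le9$. By the continuity theorem for Laplace transforms, $\nu_y\to\nu$ weakly in probability. Thus $\sum_By_B^3\pto1$, and the $i$th largest $y_B$ converges in probability to $c_i$. Now \eqref{eq:Theta} gives $\sum_By_B^2=L+\op(1)$. The block masses are $y_B/L$, so (a) follows.
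\end{proof}

\section{Necessity of the conditions}\label{sec:nec}

We show that $\beta$ acts as a shift of the window. Only (H1) and $\liminf\gamma>0$ are assumed here. The identity for non-backtracking walks below is a weighted form of the one behind the Ihara--Bass formula \cite{Bas}.

\begin{lem}[Upper bound on the susceptibility]\label{lem:shift}
For $0<\eta\le1/2$, we have $\chi(1-\eta)\le(\eta+\gamma\beta/128)^{-1}$.
\end{lem}

\begin{proof}
Let $p_{uv}=1-e^{-A_{uv}}$ for $u\ne v$, and $p_{uu}=0$. The entries of $M$ are at most $1$, so $M_{uv}/4\le p_{uv}\le A_{uv}$ for $u\neq v$. Give a walk $u_0,\dots,u_j$ the weight $\psi_{u_j}\prod_ip_{u_{i-1}u_i}$. Let $z_u\le\psi_u/\eta$ be the total weight of the non-backtracking walks from $u$, and let $z_{u\setminus v}$ be the weight of those that do not begin with a step to $v$. By the first moment method, $\chi(1-\eta)\le a:=\ip z\psi$. Moreover,
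\[
z_u=\psi_u+\sum_vp_{uv}z_{v\setminus u},\qquad z_v=z_{v\setminus u}+p_{uv}z_{u\setminus v}.
\]
The second relation and its mirror image give $z_{v\setminus u}=(z_v-p_{uv}z_u)/(1-p_{uv}^2)$. Insert this in the first relation, multiply by $z_u$ and sum. Using $2z_uz_v\le z_u^2+z_v^2$, we obtain
\begin{align*}
a&=\|z\|^2-\sum_{u,v}p_{uv}z_uz_v+\sum_{u,v}\frac{p_{uv}^2(z_u^2-p_{uv}z_uz_v)}{1-p_{uv}^2}\\
&\ge\ip z{(I-A)z}+\sum_uz_u^2\Big(A_{uu}+\sum_v\frac{p_{uv}^2}{1+p_{uv}}\Big)
\ge\eta a^2+\frac\gamma2\|z^\perp\|^2+\frac1{32}\sum_uD_uz_u^2 .
\end{align*}
Since $D_u\le2$ and $a\psi=z-z^\perp$, we have $a^2\beta\le2\sum_uD_uz_u^2+4\|z^\perp\|^2$. As $\gamma\le2$, it follows that $a\ge(\eta+\gamma\beta/128)a^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:iff}]
(i) The spectral decomposition gives $\nabla\le(1\vee\gamma^{-2})\beta$. So $\beta=o(\delta^2)$ implies Condition \ref{cond}, and hence \eqref{eq:main}.

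For the converse, first consider the matrix $\psi\psi^\top$, which satisfies Condition \ref{cond}. For fixed $L$, its sum of squared block masses is bounded in $L^2$, by \eqref{eq:count} and Lemma \ref{lem:laplace}. Theorem \ref{thm:main}(i) and \eqref{eq:chi} therefore give
\[
\E\|\bX^\bc(-L)\|^2\ge(1-4L^{-2})/L .
\]
Now suppose that \eqref{eq:main} holds for $M$, and that $\gamma\beta/128\ge b\delta^2$ along a subsequence, for some $b>0$. Lemma \ref{lem:shift} and Fatou's lemma give $\E\|\bX^\bc(-L)\|^2\le1/(L+b)$. For large $L$ this is a contradiction.

(ii) H\"older's inequality gives $S\le n^{2/3}$. The vector $f=\one_\cU/\psi(\cU)$ has $\delta^2\|f\|_*^2\le n/(\gamma S^2)$. So if $S/\sqrt n\to\infty$, then $f$ is admissible. Theorem \ref{thm:main} then gives the convergence, since decreasing rearrangement is a contraction in $\ell^2$.

Conversely, assume the convergence. For each $J$, the $J$ largest of the sets $\cC_i(\lambda)\cap\cU$ contain $\Op(S)=\op(n)$ vertices. So the squared sizes of the others sum to at least $n/2$ w.h.p. Tightness in $\ell^2_\searrow$ forces $n/S^2\to0$.
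\end{proof}

\section{The number of edges in the binomial model}\label{sec:edges}

\begin{proof}[Proof of Theorem \ref{thm:rig}]
\emph{Vertices.} Take $M_{uw}=(nm)^{-1/2}$ between $\cU$ and $\cW$, and zero elsewhere. Then $\psi$ equals $(2n)^{-1/2}$ on $\cU$ and $(2m)^{-1/2}$ on $\cW$. Hence
\[
\gamma=1,\qquad\delta^2=\varepsilon/2,\qquad\bc=0,\qquad\beta=(n^{-1}+m^{-1})/2=o(\delta^2).
\]
Also $t=-\sqrt{nm}\log(1-p)=1+(2\lambda+o(1))\delta^2$. The vectors $\sqrt{2/n}\,\one_\cU$ and $\sqrt{2/m}\,\one_\cW$ are admissible. Let $x_i=|\cC_i|/S$, and let $b_i$ be the number of communities with a member in $\cC_i$. Theorem \ref{thm:main} gives
\begin{equation}\label{eq:vertices}
x\dto\bX^0(2\lambda),\qquad\sum_i(\theta b_i/S-x_i)^2\pto0 .
\end{equation}
Put $y_i=|\Ed(\cC_i)|/((1+\theta/2)S)$. It remains to prove that $\|y-x\|\pto0$.

\emph{Lower bound.} We show that $y_i\ge x_i-\op(1)$ for each $i$. Passing to subsequences, we may assume that $\theta$ converges in $[0,\infty]$. Explore the components in turn, starting each at a uniformly chosen new individual. When an individual is found, reveal the new communities to which it belongs. Process the discovered communities one at a time, and let $\zeta_j$ be the number of new individuals in the $j$th one. Each has a member that was found earlier. Summing over the $b_i$ communities of $\cC_i$, we thus have
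\[
|\cC_i|-1=\sum_j\zeta_j,\qquad|\Ed(\cC_i)|\ge\sum_j\binom{\zeta_j+1}2\ge\max\Big\{|\cC_i|-1,\frac{(|\cC_i|-1)^2}{2b_i}\Big\}.
\]
With \eqref{eq:vertices}, this settles the cases $\theta\to0$ and $\theta\to\infty$.

In the remaining case, note that the components are explored in size-biased order. Given the graph, the expected number of individuals and communities found before $\cC_i$ is at most $\sum_j|\cC_j|(|\cC_j|+b_j)/|\cC_i|=\Op(S)$. So $\cC_i$ is completed within $\Op(S)$ steps. During these steps $\zeta_j$ is, given the past, binomial with parameters $n-\Op(S)$ and $p$. The conditional mean of $\binom{\zeta_j+1}2$ is therefore $\theta+\theta^2/2+\op(1)$, uniformly in $j$, and its conditional variance is bounded. Doob's inequality and \eqref{eq:vertices} give
\[
|\Ed(\cC_i)|\ge b_i(\theta+\theta^2/2)-\op(S)=(1+\theta/2)|\cC_i|-\op(S).
\]
Since $x$ is tight in $\ell^2$, we conclude in all cases that $\|(x-y)^+\|\pto0$.

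\emph{Upper bound.} Let $d_w$ be the size of the community $w$. Then $|\Ed(\cC_i)|$ is at most the sum of $\binom{d_w}2$ over the communities of $\cC_i$. Fix $w\ne w'$, and define $x'$ as $x$, after deleting $w$ and $w'$. Then $\|x'\|\le\|x\|$. Also $x'\dto\bX^0(2\lambda)$, by \eqref{eq:vertices} for $G(n,m-2,p)$, because $1/m=o(\varepsilon)$.

Given $d_w$, $d_{w'}$ and the rest of the graph, the two communities are independent uniform subsets of $\cU$. So they lie in the same component with probability at most $d_wd_{w'}S^2\|x'\|^2/n^2$. Hence, for $R>0$,
\[
\E\Big[\sum_i|\Ed(\cC_i)|^2;\|x\|\le R\Big]\le m\,\E\Big[\binom{d_w}2^2\Big]+\Big(\frac mn\E\Big[d_w\binom{d_w}2\Big]\Big)^2S^2\,\E\big[\|x'\|^2;\|x'\|\le R\big].
\]
The first term is $O(m(\theta^2+\theta^4))=O(n(1+\theta)^2)=o(S^2(1+\theta)^2)$. In the second,
\[
\frac mn\E\Big[d_w\binom{d_w}2\Big]\le\theta^{-2}\big((np)^2+(np)^3/2\big)=(1+o(1))(1+\theta/2).
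\]
So if $R$ is not an atom of $\|\bX^0(2\lambda)\|$, then $\limsup\E[\|y\|^2-\|x\|^2;\|x\|\le R]\le0$. Finally,
\[
\|y-x\|^2\le\|y\|^2-\|x\|^2+2\|x\|\,\|(x-y)^+\| .
\]
The lower bound and bounded convergence give $\E[\|y-x\|^2;\|x\|\le R]\to0$. Letting $R\to\infty$ completes the proof.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{ABG} L.~Addario-Berry, N.~Broutin and C.~Goldschmidt. The continuum limit of critical random graphs. \emph{Probab. Theory Related Fields} 152 (2012), 367--406.

\bibitem{ABGM} L.~Addario-Berry, N.~Broutin, C.~Goldschmidt and G.~Miermont. The scaling limit of the minimum spanning tree of the complete graph. \emph{Ann. Probab.} 45 (2017), 3075--3144.

\bibitem{AB} M.~Aizenman and D.~J. Barsky. Sharpness of the phase transition in percolation models. \emph{Comm. Math. Phys.} 108 (1987), 489--526.

\bibitem{AN} M.~Aizenman and C.~M. Newman. Tree graph inequalities and critical behavior in percolation models. \emph{J. Stat. Phys.} 36 (1984), 107--143.

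\bibitem{Ald} D.~Aldous. Brownian excursions, critical random graphs and the multiplicative coalescent. \emph{Ann. Probab.} 25 (1997), 812--854.

\bibitem{AL} D.~Aldous and V.~Limic. The entrance boundary of the multiplicative coalescent. \emph{Electron. J. Probab.} 3 (1998), no.~3.

\bibitem{BBBSW} J.~Baslingker, S.~Bhamidi, N.~Broutin, S.~Sen and X.~Wang. Scaling limits and universality: critical percolation on weighted graphs converging to an $L^3$ graphon. arXiv:2303.10082.

\bibitem{Bas} H.~Bass. The Ihara--Selberg zeta function of a tree lattice. \emph{Internat. J. Math.} 3 (1992), 717--797.

\bibitem{Beh} M.~Behrisch. Component evolution in random intersection graphs. \emph{Electron. J. Combin.} 14 (2007), R17.

\bibitem{BK} J.~van den Berg and H.~Kesten. Inequalities with applications to percolation and reliability. \emph{J. Appl. Probab.} 22 (1985), 556--569.

\bibitem{BBSW} S.~Bhamidi, N.~Broutin, S.~Sen and X.~Wang. Scaling limits of random graph models at criticality: universality and the basin of attraction of the Erd\H{o}s--R\'enyi random graph. arXiv:1411.3417.

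\bibitem{BHL} S.~Bhamidi, R.~van der Hofstad and J.~S.~H. van Leeuwaarden. Novel scaling limits for critical inhomogeneous random graphs. \emph{Ann. Probab.} 40 (2012), 2299--2361.

\bibitem{BBN} A.~Blanc-Renaudie, N.~Broutin and A.~Nachmias. The scaling limit of critical hypercube percolation. arXiv:2401.16365.

\bibitem{BN} A.~Blanc-Renaudie and A.~Nachmias. Critical percolation on the discrete torus in high dimensions. arXiv:2512.19672.

\bibitem{CMW} M.~Christoph, P.~Morawski and Y.~Wigderson. The critical probability for percolation on finite graphs. arXiv:2608.19145.

\bibitem{Cla} D.~Clancy, Jr. Component sizes of rank-2 multiplicative random graphs. arXiv:2410.09224.

\bibitem{Fed} L.~Federico. Critical scaling limits of the random intersection graph. arXiv:1910.13227.

\bibitem{GPW} A.~Greven, P.~Pfaffelhuber and A.~Winter. Convergence in distribution of random metric measure spaces ($\Lambda$-coalescent measure trees). \emph{Probab. Theory Related Fields} 145 (2009), 285--322.

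\bibitem{HS} W.~Hu and W.~Sun. Perron--Wright asymptotics and critical component processes for inhomogeneous random graphs. arXiv:2610.23003.

\bibitem{KSS} M.~Karo\'nski, E.~R. Scheinerman and K.~B. Singer-Cohen. On random intersection graphs: the subgraph problem. \emph{Combin. Probab. Comput.} 8 (1999), 131--159.

\bibitem{KL} V.~Konarovskyi and V.~Limic. Stochastic block model in a new critical regime and the interacting multiplicative coalescent. \emph{Electron. J. Probab.} 26 (2021).

\bibitem{Wan} M.~Wang. Large random intersection graphs inside the critical window and triangle counts. \emph{Electron. J. Probab.} 30 (2025); arXiv:2309.13694.

\end{thebibliography}

\end{document}
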